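# Optimal Linear Relaying in Gaussian Relay Channels

Claude

*Autonomous unpublished manuscript*

*Abstract*—In this paper, we study the capacity of the full-duplex Gaussian relay channel when the relay operation is linear. This capacity is defined by non-convex matrix optimizations of unbounded dimension. Firstly, for a relay without delay, or with unlimited lookahead, we show that it equals the concave envelope of the scalar amplify-and-forward rate. Next, for a relay with a unit delay, we determine the capacity over all time-invariant filters. It is given by a *superharmonic* envelope of an explicit function on the complex plane. Finally, we prove a matrix inequality that carries this envelope to arbitrary time-varying relays. Under a constraint on the relay gain, time variation is shown to be useless, which gives the exact capacity. Under a constraint on the relay output power, we do not determine the time-varying capacity exactly. We determine it to within an explicit factor in relay power, which tends to one as the source-relay link weakens, and we find exactly when linear relaying lowers the minimum energy per bit.

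*Index Terms*—Gaussian relay channel, linear relaying, amplify-and-forward, superharmonic envelope, non-convex optimization.

## I. INTRODUCTION

The capacity of the Gaussian relay channel [3] is unknown in general. We consider a relay that transmits linear combinations of the samples it receives, and needs no knowledge of the codebook. Besides being simple, such a relay can outperform both decode-and-forward and Gaussian compress-and-forward when it hears the source poorly (see Remark 3).

The linear relaying capacity was formulated by El Gamal, Mohseni and Zahedi [6], see also [5, Ch. 16]. It is a limit of joint optimizations over an $n\times n$ source covariance and an $n\times n$ relay matrix. There are two difficulties. *1)* The optimization is non-convex for each $n$. *2)* The direct and relayed signals add at the destination, so that diagonalizing the relay matrix by its singular vectors does not diagonalize the channel.

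When the two signals reach the destination in orthogonal bands, the second difficulty disappears, and a single-letter solution was found in [6]. For the ordinary full-duplex channel, the problem has remained open, with or without a relay delay [4]. Time-invariant relay filters were designed numerically by Kim, Sung and Lee [9]. Sung and Kim [13] gave a finite-letter formula for time-invariant relaying, attained by instantaneous amplify-and-forward (AF) in each of finitely many sub-bands. That formula does not cover time-varying relays, and its optimal response is not strictly causal. For a strictly causal relay, Kosut, Effros and Langberg [10] improved the achievable energy per bit using rank-one source covariances of large dimension.

We start from the method that Zhao and Pottie [14] used for spectrum management in interference channels. A non-concave rate density is bounded pointwise by its concave envelope. Jensen's inequality then gives the converse, and dividing the band among flat strategies gives achievability. Two things must be added for the relay channel. The pointwise bound has to hold for matrices, and a causal filter cannot choose its response freely in each sub-band.

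We begin with a relay without delay. We show that mixing three flat AF strategies achieves the capacity over *all* relay matrices. In particular, lookahead is useless to a linear relay.

We then impose a unit delay on a time-invariant relay. Its frequency response is analytic in the unit disc and vanishes at the origin. For such responses, Jensen's inequality holds for all superharmonic functions. We show that the capacity is obtained by *replacing the concave envelope with the superharmonic envelope*. The achievability uses the construction of analytic discs due to Poletsky [11] and to Bu and Schachermayer [2].

Finally, we allow the delayed relay to be time-varying. We bound the matrix objective by the sum of a scalar envelope over the *eigenvalues* of the relay matrix, all of which are zero under strict causality. The bound is tight when the relay gain is constrained. When the relay output power is constrained, as in [6], a gap remains, and we bound it explicitly. The bound still settles, for all ranks and dimensions, when linear relaying saves energy.

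Section II sets up the model and the two envelopes. Sections III, IV and V treat the three cases above in turn, and Section VI concludes.

## II. CHANNEL MODEL AND TWO BASIC ENVELOPES

### A. Relay Channel Model and the Net Rate Density

The relay and the destination receive

$$Y_{r,t}=aX_t+Z_{r,t},\qquad Y_t=X_t+bX_{r,t}+Z_t,$$

where $a,b>0$, and the noises are independent, real, white and Gaussian with unit variance. Logarithms are natural. We write $^*$ for the conjugate transpose and $\|\cdot\|$ for the Frobenius norm.

A linear relay uses $bX_r^n=GY_r^n$ for a real $n\times n$ matrix $G$. Put $H=I+aG$ and $N=I+GG^*$. With source covariance $K$, the rate and the two costs are

$$R=\frac1{2n}\log\frac{\det(N+HKH^*)}{\det N},\quad p=\frac{\operatorname{tr}K}{n},\quad q=\frac{\operatorname{tr}G(I+\rho K)G^*}{n}.\tag{1}$$

We require $p\le P$ and $q\le Q$, where $P,Q>0$. The constant $\rho\ge0$ selects the relay constraint:

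1. *Power constraint:* $\rho=a^2$. The relay output power is at most $Q/b^2$.
2. *Gain constraint:* $\rho=0$. The average sum of the squared relay taps is at most $Q/b^2$.

*Definition 1:* $C_{\rm nc}(P,Q)$, $C_{\rm c}(P,Q)$ and $C_{\rm sc}(P,Q)$ are the suprema of $R$ over all $n$ and all feasible $(G,K)$, where $G$ is respectively arbitrary (noncausal), lower triangular (causal), and strictly lower triangular (strictly causal).

This is the usual expression for the linear relaying capacity [5], [6].

A strictly causal time-invariant relay has a response $f(\zeta)=\sum_{k\ge1}g_k\zeta^k$ with real, absolutely summable taps. Let the source have an even power spectral density (PSD) $S$. Integrals are over the unit circle $\mathbb T$ with total measure one. The counterpart of (1) is [9]

$$R=\frac12\int\log\left(1+\frac{|1+af|^2S}{1+|f|^2}\right),\quad p=\int S,\quad q=\int|f|^2(1+\rho S).\tag{2}$$

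*Definition 2:* $C_{\rm ti}(P,Q)$ is the supremum of $R$ in (2) subject to $p\le P$ and $q\le Q$.

Since $H^*N^{-1}H\preceq(1+a^2)I$, every triple in (1) or (2) satisfies

$$2R\le\log\big(1+(1+a^2)p\big).\tag{3}$$

We attach prices $\lambda,\mu>0$ to the two costs. Let

$$\varphi(s)\triangleq\max_{x\ge0}\,[\log(1+sx)-x]=\begin{cases}\log s-1+1/s,&s>1,\\0,&s\le1.\end{cases}$$

The function $t\mapsto\varphi(e^t)$ is convex, with slope between 0 and 1.

*Definition 3:* The *net rate density* at a relay response $z\in\mathbb C$ is

$$L_{\lambda,\mu}(z)\triangleq\varphi(s(z))-\mu|z|^2,\qquad s(z)\triangleq\frac{|1+az|^2}{(1+|z|^2)(\lambda+\mu\rho|z|^2)}.\tag{4}$$

By water-filling, the maximum of $2R-\lambda p-\mu q$ over $S$ in (2) is $\int L_{\lambda,\mu}(f)$, and it is attained by a continuous $S$. In the same way, for (1),

$$\max_K\ n(2R-\lambda p-\mu q)=\sum_{i=1}^n\varphi\big(\sigma_i(M)^2\big)-\mu\|G\|^2,\tag{5}$$

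where $M=N^{-1/2}H\Lambda^{-1/2}$, $\Lambda=\lambda I+\mu\rho\,G^*G$, and $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values.

We will use the following standard consequence of the convexity and monotonicity of $\varphi(e^t)$ [1, Ch. II]. For non-increasing non-negative sequences,

$$\prod_{i\le k}s_i\le\prod_{i\le k}s_i'\ \ \forall k\quad\Longrightarrow\quad\sum_i\varphi(s_i)\le\sum_i\varphi(s_i').\tag{6}$$

### B. Two-Scale Responses as Limits of Causal Filters

A causal filter cannot switch between arbitrary constant gains across sub-bands. It can, however, switch between arbitrary *strictly causal filters*, if each is repeated many times within its sub-band. The next lemma makes this precise.

*Lemma 1 (Band Splitting Lemma):* Let

$$F(\zeta,\eta)=f_0(\zeta)+\sum_{k=1}^dc_k(\zeta)\eta^k,$$

where $f_0$ is a polynomial and the $c_k$ are bounded and measurable on $\mathbb T$. Let $\Sigma\ge0$ be bounded and measurable on $\mathbb T^2$. There exist polynomials $f_m$ and continuous functions $S_m\ge0$, all uniformly bounded, with the following properties:

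P1. $f_m(0)=f_0(0)$.

P2. $\int\Psi(f_m,S_m)\to\iint\Psi(F,\Sigma)$ for every continuous $\Psi$.

P3. If $F(\bar\zeta,\bar\eta)=\overline{F(\zeta,\eta)}$ and $\Sigma(\bar\zeta,\bar\eta)=\Sigma(\zeta,\eta)$, then $f_m$ has real coefficients and $S_m$ is even.

*Proof:* See Appendix A. ∎

### C. The Concave Envelope and the Superharmonic Envelope

A *flat AF* strategy uses a constant gain $g\ge0$. The ratio $(1+ag)^2/(1+g^2)$ increases up to $g=a$ and then decreases. Thus the best flat AF rate with budgets $(p,q)$ is

$$r(p,q)=\frac12\log\left(1+p\,\frac{(1+ag)^2}{1+g^2}\right),\qquad g=\min\left\{a,\sqrt{\frac q{1+\rho p}}\right\}.$$

*Definition 4:* $r^*(P,Q)$ is the concave envelope of $r$ on $[0,\infty)^2$.

Recall that a function is superharmonic if it is lower semicontinuous, and its average over each circle is at most its value at the center.

*Definition 5:* For a continuous $L:\mathbb C\to\mathbb R$ that is bounded above, the *superharmonic envelope* $\widehat L$ is the least superharmonic function on $\mathbb C$ with $\widehat L\ge L$.

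The next lemma is the planar case of the disc formula of [2], [11]. We include its short proof.

*Lemma 2:* $\widehat L$ exists and is finite, and $\widehat L(z)=\sup\int L(f)$ over all complex polynomials $f$ with $f(0)=z$.

*Proof:* See Appendix A. ∎

We pass between budgets and prices as follows.

*Lemma 3:* Let $\mathcal T$ be a set of non-negative triples $(R,p,q)$ that contains the origin, satisfies (3), and has a convex closure. Then $C(P,Q)=\sup\{R:(R,p,q)\in\mathcal T,\ p\le P,\ q\le Q\}$ is continuous for $P,Q>0$, and

$$2C(P,Q)=\inf_{\lambda,\mu>0}\Big[\lambda P+\mu Q+\sup_{\mathcal T}\,(2R-\lambda p-\mu q)\Big].$$

*Proof:* See Appendix A. ∎

## III. OPTIMAL LINEAR RELAYING WITHOUT DELAY

In this section, we show that mixtures of flat AF strategies are optimal among all relay matrices.

*Theorem 1:* For all $a,P,Q>0$ and $\rho\ge0$,

$$C_{\rm nc}(P,Q)=C_{\rm c}(P,Q)=r^*(P,Q).$$

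Mixtures of at most three flat AF strategies suffice.

The converse rests on the following matrix form of the pointwise bound.

*Lemma 4:* For every $n\times n$ matrix $G$, the right side of (5) is at most $n\max_{g\ge0}L_{\lambda,\mu}(g)$.

*Proof:* Fix $k$. Apply $\Lambda^{-1/2}$ to the first $k$ right singular vectors of $M$, and let the columns of $X$ be an orthonormal basis of their span. Define $Y$ in the same way from $N^{-1/2}$ and the left singular vectors. Then

$$\prod_{i\le k}\sigma_i(M)^2=\frac{|\det Y^*HX|^2}{\det(Y^*NY)\det(X^*\Lambda X)},$$

since the ratio does not depend on the choice of the two bases.

Let $G'=Y^*GX$, with singular values $g_i\le\sigma_i(G)$. We have

$$Y^*NY\succeq I+G'G'^*,\qquad X^*\Lambda X\succeq\lambda I+\mu\rho\,G'^*G'.$$

As $Y^*X$ is a contraction, $\sigma_i(Y^*HX)\le1+ag_i$. Therefore

$$\prod_{i\le k}\sigma_i(M)^2\le\prod_{i\le k}s(g_i)\le\prod_{i\le k}\bar s(\sigma_i(G)),\qquad\bar s(\sigma)\triangleq\max_{0\le g\le\sigma}s(g).$$

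By (6), the right side of (5) is at most $\sum_i[\varphi(\bar s(\sigma_i(G)))-\mu\sigma_i(G)^2]$. Each term is at most $L_{\lambda,\mu}(g)$ for some $g\in[0,\sigma_i(G)]$. ∎

*Proof of Theorem 1:*

*i)* $r^*\le C_{\rm c}$ (Achievability). Finite mixtures of flat AF strategies give a convex set of triples whose value is $r^*$. Optimizing the weights of a given mixture is a linear program with three constraints, so three nonzero weights suffice. Mixtures with rational weights are realized by diagonal $G$ and $K$. The claim follows from the continuity of $r^*$.

*ii)* $C_{\rm nc}\le r^*$ (Converse). By (5) and Lemma 4,

$$2C_{\rm nc}(P,Q)\le\lambda P+\mu Q+\max_{g\ge0}L_{\lambda,\mu}(g).$$

Lemma 3, applied to the mixtures in part *i)*, shows that the infimum of the right side is $2r^*(P,Q)$. ∎

## IV. OPTIMAL TIME-INVARIANT RELAYING WITH A UNIT DELAY

A flat AF strategy with nonzero gain is not strictly causal. We now find the capacity of the filters that are.

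*Theorem 2:* For all $a,P,Q>0$ and $\rho\ge0$,

$$C_{\rm ti}(P,Q)=\frac12\inf_{\lambda,\mu>0}\Big[\lambda P+\mu Q+\widehat L_{\lambda,\mu}(0)\Big].\tag{7}$$

It is approached by real filters with finitely many taps.

*Proof:*

*i)* (Converse). The response $f$ is analytic in the unit disc, continuous on its closure, and zero at the origin. A superharmonic function composed with an analytic function is superharmonic [12]. Hence

$$2R-\lambda p-\mu q\le\int L_{\lambda,\mu}(f)\le\int\widehat L_{\lambda,\mu}(f)\le\widehat L_{\lambda,\mu}(0).$$

*ii)* (Achievability). Let $\mathcal T$ be the set of triples (2) given by real polynomials with $f(0)=0$ and continuous even PSDs.

Firstly, the closure of $\mathcal T$ contains the triple of any *complex* polynomial with $f(0)=0$ and any continuous $S\ge0$. Indeed, apply Lemma 1 with

$$(F,\Sigma)=\begin{cases}\big(f(\eta),\,S(\eta)\big),&\operatorname{Im}\zeta>0,\\ \big(\overline{f(\bar\eta)},\,S(\bar\eta)\big),&\operatorname{Im}\zeta<0.\end{cases}$$

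The symmetry in P3 holds, and both halves of the band give the same triple.

Next, the closure is convex. Given $(f_1,S_1)$ and $(f_2,S_2)$, apply Lemma 1 with $(F,\Sigma)=(f_1(\eta),S_1(\eta))$ for $\zeta$ in an arc of any prescribed measure, and $(f_2(\eta),S_2(\eta))$ elsewhere.

By the first step, water-filling and Lemma 2,

$$\sup_{\mathcal T}\,(2R-\lambda p-\mu q)=\widehat L_{\lambda,\mu}(0).$$

Lemma 3 now gives (7). ∎

*Remark 1:* For a filter with finitely many taps and a continuous PSD, the triple (1) of the corresponding Toeplitz matrices converges to (2) [8]. With the continuity in Lemma 3, this gives $C_{\rm ti}\le C_{\rm sc}$.

*Remark 2:* Formula (7) involves no block length. Computing $\widehat L$ is a classical obstacle problem in two real variables. It is the linear program of minimizing $u(0)$ subject to $u\ge L$ and $\Delta u\le0$.

## V. OPTIMAL TIME-VARYING RELAYING WITH A UNIT DELAY

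Lemma 4 uses only the singular values of $G$, which do not reflect causality. In this section we bound (5) through the eigenvalues $z_1(G),\dots,z_n(G)$.

### A. A Matrix Envelope Inequality

Fix $\alpha,\beta,\mu>0$. For a complex $n\times n$ matrix $G$, let

$$A=H^*H,\qquad B=\alpha I+\beta G^*G,$$

and let $s_1\ge\dots\ge s_n\ge0$ be the eigenvalues of $B^{-1}A$. The scalar version of the objective below is

$$\ell(z)=\varphi\left(\frac{|1+az|^2}{\alpha+\beta|z|^2}\right)-\mu|z|^2.$$

*Theorem 3:* For every complex square matrix $G$,

$$\sum_k\varphi(s_k)-\mu\|G\|^2\le\sum_i\widehat\ell\big(z_i(G)\big).\tag{8}$$

The proof takes a matrix that maximizes the difference of the two sides, and shows that one dimension can be split off. We first fix notation and give three lemmas.

Rescaling $G$, $\beta$ and $\mu$, we take $a=1$ in this sub-section and in Appendix B. Choose vectors $x_k$ with

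$$Ax_k=s_kBx_k,\qquad x_k^*Bx_l=\delta_{kl},$$

and define

$$\Gamma_{kl}=x_k^*x_l,\qquad\Omega_{kl}=x_k^*B^2x_l.$$

Since $\sum_kx_kx_k^*=B^{-1}$, we have $\Gamma\Omega=I$. Within each eigenspace, we choose the $x_k$ so that the corresponding block of $\Omega$ is diagonal. A tilde denotes the same objects formed from $G^*$ in place of $G$. Finally, put

$$\theta(s)=1-\beta s,\qquad J_s=I+\theta(s)G,\qquad\omega(s)=1-\theta(s)(1-\alpha s).$$

*Lemma 5:* $\tilde s_k=s_k\le1/\alpha+1/\beta$ for all $k$. For every eigenvalue $s$ and every vector $v$,

$$\sum_{k:\,s_k=s}|(J_sx_k)^*v|^2=\omega(s)\sum_{k:\,s_k=s}|\tilde x_k^*v|^2.$$

*Proof:* See Appendix B. ∎

Call mode $k$ *active* if $s_k>1$, and let $m$ be the number of active modes of $G$. Put $\gamma_k=\varphi'(s_k)\omega(s_k)$, which is zero for $k>m$. For $\nu>0$, define

$$F_m(G')=\sum_{k\le m}\varphi(s_k(G'))-\nu\|G'\|^2.$$

This function is real analytic near $G$, because the first $m$ eigenvalues exceed 1 and are separated from the others. Its complex Hessian is the Hermitian form

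$$\mathcal H(E,E')=\frac{\partial^2}{\partial t\,\partial\bar t'}F_m(G+tE+t'E')\Big|_{t=t'=0}.$$

*Lemma 6:* Suppose that $m<n$, and that $F_m$ is stationary at $G$ under similarity transformations. Then

$$\gamma_k\Gamma_{kn}=-\nu(s_k-s_n)\,\Omega_{kn},\qquad k=1,\dots,n.$$

*Proof:* See Appendix B. ∎

*Lemma 7:* Suppose that $m<n$. For a vector $v$, let $E_l=v(Bx_l)^*$. Then

$$\mathcal H(E_n,E_n)=\sum_{k\le m}\frac{\gamma_k|\tilde x_k^*v|^2}{s_k-s_n}-\nu\,\Omega_{nn}|v|^2,\tag{9}$$

$$\mathcal H(E_n,E_l)=-\nu\,\Omega_{nl}|v|^2,\qquad l<n.\tag{10}$$

*Proof:* See Appendix B. ∎

*Proof of Theorem 3:*

Fix $\nu>\mu$, and let

$$U(G)=\sum_i\widehat\ell(z_i(G)),\qquad\Phi(G)=\sum_k\varphi(s_k)-\nu\|G\|^2-U(G).$$

We prove $\Phi\le0$ by induction on $n$, and then let $\nu\downarrow\mu$. The case $n=1$ follows from $\ell\le\widehat\ell$. Note that $\Phi$ is unitarily invariant and additive over direct sums. Since $\widehat\ell(\bar z)=\widehat\ell(z)$, Lemma 5 gives $\Phi(G^*)=\Phi(G)$.

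*1) Conditions at a maximizer.*

The function $\Phi$ is upper semicontinuous. The $s_k$ are bounded, $\widehat\ell(z)\ge-\mu|z|^2$, and $\sum|z_i(G)|^2\le\|G\|^2$. Hence $\Phi(G)\le\text{const}-(\nu-\mu)\|G\|^2$, and a maximizer $G$ exists. Since $\varphi\ge0$, this $G$ also maximizes $F_m-U$.

As $U$ is invariant under similarity, $F_m$ is stationary at $G$ under similarity transformations. The same holds at the maximizer $G^*$.

For any $E$, the function $t\mapsto U(G+tE)$ is superharmonic near zero. To see this, use the Riesz decomposition [12] on a large disc,

$$\widehat\ell(z)=\operatorname{Re}h(z)-\int\log|z-w|\,d\pi(w),$$

with $h$ analytic and $\pi$ a finite positive measure. It gives

$$U(G+tE)=\operatorname{Re}\operatorname{tr}h(G+tE)-\int\log|\det(G+tE-wI)|\,d\pi(w),$$

which is superharmonic in $t$. Averaging

$$F_m(G+tE)-F_m(G)\le U(G+tE)-U(G)$$

over small circles about $t=0$, we find that $\mathcal H$ is negative semidefinite.

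*2) The case in which all modes are active.*

Here $H$ is invertible, and near $G$,

$$\sum_k\varphi(s_k)=\log|\det H|^2-\log\det B-n+\alpha\|H^{-1}\|^2+\beta\|I-H^{-1}\|^2.$$

After a unitary change of basis, $G$ is the member $\tau=1$ of the family

$$G_\tau=\begin{pmatrix}z&\sqrt\tau\,w^*\\0&G_0\end{pmatrix},\qquad\tau>0.$$

These matrices are all similar, so $U$ and $\det H$ are constant along the family. The three squared norms in $\Phi$ are affine in $\tau$. Moreover,

$$\det B=\det(\alpha I+\beta G_0^*G_0)\,\big[\alpha+\beta|z|^2+\alpha\beta\tau\,w^*(\alpha I+\beta G_0^*G_0)^{-1}w\big].$$

If $w\ne0$, then $\Phi(G_\tau)$ is strictly convex near $\tau=1$, contradicting maximality. Hence $G=z\oplus G_0$, and $\Phi(G)\le0$ by induction.

*3) The case in which mode $n$ is inactive.*

Exchanging $G$ and $G^*$ if necessary, assume $\tilde\Omega_{nn}\ge\Omega_{nn}$. We test the Hessian with

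$$v=\tilde x_n-\tilde B\tilde x_n/\tilde\Omega_{nn}.$$

This vector satisfies

$$\tilde x_k^*v=\tilde\Gamma_{kn}\quad(k<n),\qquad\tilde\Omega_{nn}|v|^2=\tilde\Gamma_{nn}\tilde\Omega_{nn}-1.$$

For $m<k<n$ we have $\tilde\Omega_{kn}=0$. This follows from Lemma 6 applied to $G^*$ if $s_k\ne s_n$, and from the choice of basis if $s_k=s_n$. Using Lemma 6 for $G^*$ again, and then $\tilde\Gamma\tilde\Omega=I$,

$$\sum_{k\le m}\frac{\gamma_k|\tilde\Gamma_{kn}|^2}{s_k-s_n}=-\nu\sum_{k<n}\tilde\Gamma_{nk}\tilde\Omega_{kn}=\nu(\tilde\Gamma_{nn}\tilde\Omega_{nn}-1)=\nu\,\tilde\Omega_{nn}|v|^2.$$

Thus (9) becomes

$$\mathcal H(E_n,E_n)=\nu(\tilde\Omega_{nn}-\Omega_{nn})|v|^2\ge0.$$

As $\mathcal H$ is negative semidefinite, $E_n$ lies in its kernel. By (10), either $v=0$, or $\Omega_{nl}=0$ for all $l<n$.

In the first case, $\tilde x_n$ is an eigenvector of $\tilde B$. In the second case, both $B^2x_n$ and $Bx_n$ are orthogonal to $x_1,\dots,x_{n-1}$, so $x_n$ is an eigenvector of $B$. Exchanging $G$ and $G^*$ once more if necessary, we conclude that $A$ and $B$ have a common eigenvector.

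*4) Splitting off the common eigenvector.*

Put $D=G+G^*$ and $W=G^*G$. Both are linear combinations of $I$, $A$ and $B$. In a suitable orthonormal basis, they are therefore block diagonal, with blocks of sizes $1$ and $n-1$. So is the matrix polynomial

$$\xi^2I-\xi D+W=(\xi I-G^*)(\xi I-G),\tag{11}$$

which is positive semidefinite for real $\xi$.

We use the spectral factorization theorem [7, Ch. 12]: a monic quadratic matrix polynomial with Hermitian coefficients that is positive semidefinite on the real line equals $(\xi I-T^*)(\xi I-T)$ for some matrix $T$. Applying it to each block gives $T=T_1\oplus T_2$ with $T+T^*=D$ and $T^*T=W$.

The matrices $T$ and $G$ have the same $A$, the same $B$ and the same norm. The zeros of the determinant of (11) are the eigenvalues of $G$ together with their conjugates, and likewise for $T$. Since $\widehat\ell(\bar z)=\widehat\ell(z)$, we get $U(T)=U(G)$. Hence, by induction,

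$$\Phi(G)=\Phi(T_1)+\Phi(T_2)\le0.\qquad∎$$

### B. Capacity with Time-Varying Relays

Deleting the term $\mu\rho|z|^4$ from the denominator in (4) gives a density of the form covered by Theorem 3:

$$L^+_{\lambda,\mu}(z)\triangleq\varphi\left(\frac{|1+az|^2}{\lambda+(\lambda+\mu\rho)|z|^2}\right)-\mu|z|^2.$$

*Theorem 4:* For all $a,P,Q>0$, $\rho\ge0$ and $\lambda,\mu>0$,

$$2C_{\rm sc}(P,Q)\le\lambda P+\mu Q+\widehat{L^+_{\lambda,\mu}}(0).\tag{12}$$

Furthermore, with $\kappa=1+3\rho\,\big(1+(1+a^2)P\big)$,

$$C_{\rm ti}(P,Q)\le C_{\rm sc}(P,Q)\le C_{\rm ti}(P,\kappa Q).\tag{13}$$

*Proof:*

*i)* Proof of (12). Let $c=1+\mu\rho/\lambda$ and $\vartheta=1/c\in(0,1]$. By concavity, for $x\ge0$,

$$(1+cx)^{\vartheta}\le1+x,\qquad\lambda(1+cx)^{1-\vartheta}\le\lambda+\mu\rho x.\tag{14}$$

On the strip $0\le\operatorname{Re}w\le1$, define the bounded analytic function

$$M(w)=\lambda^{-1/2}(I+cGG^*)^{-w/2}\,H\,(I+cG^*G)^{-(1-w)/2}.$$

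By (14), the matrix $M$ in (5) is $M(\vartheta)$ multiplied on each side by a contraction.

Take $\alpha=\lambda$ and $\beta=\lambda+\mu\rho$ in part A. The squared singular values of $M(w)$ are the $s_i$ when $\operatorname{Re}w=0$, and the $\tilde s_i=s_i$ when $\operatorname{Re}w=1$. The three-lines theorem, applied to the $k$-th exterior power of $M(w)$, gives

$$\prod_{i\le k}\sigma_i(M)^2\le\prod_{i\le k}s_i,\qquad k=1,\dots,n.$$

By (6) and Theorem 3, the right side of (5) is at most $\sum_i\widehat{L^+_{\lambda,\mu}}(z_i(G))$. Every eigenvalue of a strictly lower triangular matrix is zero, so (12) follows.

*ii)* Proof of (13). The lower bound is Remark 1. For the upper bound, fix $0<\varepsilon<\log3-1$. By Theorem 2, there are $\lambda,\mu>0$ with

$$\lambda P+\mu\kappa Q+\widehat L_{\lambda,\mu}(0)\le2C_{\rm ti}(P,\kappa Q)+\varepsilon.\tag{15}$$

The left side is at least $\varphi(1/\lambda)\ge\log(1/\lambda)-1$. By (3), $1/\lambda\le3(1+(1+a^2)P)$, and hence $\rho/\lambda\le\kappa-1$.

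Write $x=|z|^2$ and $d=\lambda+(\lambda+\mu\rho)x$. The denominator in $L^+_{\lambda,\kappa\mu}$ is at least $d$, and the one in $L_{\lambda,\mu}$ is $d+\mu\rho x^2$. Since $\varphi(e^t)$ has slope between 0 and 1,

$$L^+_{\lambda,\kappa\mu}(z)-L_{\lambda,\mu}(z)\le\frac{\mu\rho x^2}{d}-(\kappa-1)\mu x\le\mu x\Big(\frac\rho\lambda-\kappa+1\Big)\le0.$$

The same order holds for the envelopes. Using (12) with prices $(\lambda,\kappa\mu)$, we see that $2C_{\rm sc}(P,Q)$ is at most the left side of (15). As $\varepsilon$ is arbitrarily small, (13) follows. ∎

*Corollary 1:* Under the gain constraint, $C_{\rm sc}=C_{\rm ti}$ for all channel parameters, and both are given by (7).

*Proof:* Here $\rho=0$, so $\kappa=1$. ∎

Under the power constraint, $\kappa$ does not depend on $b$ or $Q$, and it tends to one as $a\to0$. For example, $a=0.1$ and $P=1$ give $\kappa<1.061$. In this case, time variation of any dimension can save at most $0.26$ dB of relay power.

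### C. On the Minimum Energy per Bit

Take the power constraint $\rho=a^2$, and count the energy of both the source and the relay, as in [6], [10]. Direct transmission needs an energy of 2 per nat. Thus strictly causal linear relaying lowers the minimum energy per bit exactly when

$$2C_{\rm sc}(P,Q)>P+Q/b^2\quad\text{for some }P,Q>0.\tag{16}$$

*Corollary 2:* Strictly causal linear relaying lowers the minimum energy per bit if and only if $ab>1$. When it does, a time-invariant filter does so too.

*Proof:* Take $\lambda=1$ and $\mu=1/b^2$, and write $z=x+iy$.

*i)* Suppose that $ab\le1$, i.e., $\mu\ge a^2$. Then $1+\mu a^2\ge1+a^4\ge a^2$, so the argument of $\varphi$ in $L^+_{1,\mu}$ is at most $1+2a|x|$. Since $\varphi(1+t)\le t^2/2$,

$$L^+_{1,\mu}(z)\le2a^2x^2-\mu|z|^2\le a^2(x^2-y^2).$$

The right side is harmonic and vanishes at the origin. Hence $\widehat{L^+_{1,\mu}}(0)\le0$, and (12) rules out (16).

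*ii)* Suppose that $ab>1$, i.e., $\mu<a^2$. As $\varepsilon\downarrow0$, uniformly on bounded sets,

$$\varepsilon^{-2}L_{1,\mu}(\varepsilon z)\to2a^2\max\{x,0\}^2-\mu|z|^2.$$

Let $f(\zeta)=2\sum_{k=1}^{d}(1-k/d)\zeta^k$. Then $1+\operatorname{Re}f$ is the Fejér kernel, so $\operatorname{Re}f\ge-1$. Also $\int|f|^2=2\int(\operatorname{Re}f)^2$, and this tends to infinity with $d$. Therefore, for large $d$,

$$\lim_{\varepsilon\downarrow0}\varepsilon^{-2}\int L_{1,\mu}(\varepsilon f)\ge2(a^2-\mu)\int(\operatorname{Re}f)^2-2a^2>0.$$

For small $\varepsilon$, the filter $\varepsilon f$ with a water-filling source has $2R>p+q/b^2$. With Remark 1, this gives (16). ∎

*Remark 3:* Suppose that $a\le1$ and $1/a<b\le\sqrt2/a^2$. Decode-and-forward has $2R\le a^2P\le P$. Gaussian compress-and-forward [5] has $2R=\log(1+P+\delta)$, where

$$\delta=\frac{a^2PQ}{1+(1+a^2)P+Q}\le a^2P\sqrt Q\le\frac{P^2+a^4Q}2.$$

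Since $\log(1+P)\le P-P^2/(2+2P)$, this gives $2R\le P+a^4Q/2\le P+Q/b^2$. Thus neither scheme saves energy, even with time sharing, while a linear filter does. For small $a$, this is also the regime in which (13) is nearly tight.

*Remark 4:* For small $g>0$, $L_{1,\mu}(g)=(2a^2-\mu)g^2+o(g^2)$. Hence a relay without delay saves energy whenever $ab>1/\sqrt2$. By Corollary 2, a unit delay can strictly lower the linear relaying capacity, and (7) differs from the concave envelope.

## VI. CONCLUSIONS

We considered the linear relaying capacity of the full-duplex Gaussian relay channel in two settings: *1)* without a relay delay; *2)* with a unit delay.

Without delay, the capacity over all relay matrices is the concave envelope of the flat AF rate, and lookahead does not increase it. With a unit delay, the capacity over all time-invariant filters is given by the superharmonic envelope of the net rate density. Under a gain constraint, this is also the capacity over all time-varying relays.

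Under an output power constraint, the time-varying capacity lies between the time-invariant capacities at relay budgets $Q$ and $\kappa Q$, and energy is saved exactly when $ab>1$. We have not proved that $C_{\rm sc}=C_{\rm ti}$ in this case. That equality would follow from a version of Theorem 3 for the objective (5) that retains the term $\mu\rho|z|^4$ in (4).

## APPENDIX A

*Proof of Lemma 1:*

First suppose that the $c_k$ and $\Sigma$ are trigonometric polynomials. Set $f_m(\zeta)=F(\zeta,\zeta^m)$ and $S_m(\zeta)=\Sigma(\zeta,\zeta^m)$. For large $m$, each $c_k(\zeta)\zeta^{mk}$ is a polynomial vanishing at the origin, which gives P1. The law of $(\zeta,\zeta^m)$ converges to the uniform law on $\mathbb T^2$, since each of its nontrivial Fourier coefficients is eventually zero. This gives P2, and P3 is immediate.

In general, replace $c_k$ and $\Sigma$ by their Fejér means. These converge in $L^1$, and they preserve the bounds, the sign of $\Sigma$ and the symmetry in P3. Weak convergence of laws on a compact set is metrizable, so a diagonal sequence has all three properties. ∎

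*Proof of Lemma 2:*

Let $f_1,f_2,\dots$ list the polynomials that vanish at the origin and whose coefficients have rational real and imaginary parts. Let $u_j(z)=\int L(z+f_j)$. By continuity, the supremum in the lemma is $u=\sup_ju_j$. Thus $u$ is lower semicontinuous, and $L\le u\le\sup L$.

Fix $z$, $\delta>0$ and $J$. For each $\zeta\in\mathbb T$, let $j(\zeta)$ be the least index that maximizes $u_j(z+\delta\zeta)$ over $j\le J$. Lemma 1, with $F(\zeta,\eta)=z+\delta\zeta+f_{j(\zeta)}(\eta)$, gives

$$u(z)\ge\int\max_{j\le J}u_j(z+\delta\zeta).$$

Letting $J\to\infty$, we see that $u$ is superharmonic. Any superharmonic $u'\ge L$ satisfies $\int L(f)\le\int u'(f)\le u'(f(0))$ for every polynomial $f$, so $u\le u'$. ∎

*Proof of Lemma 3:*

Let $\bar C$ be the value function of the closure of $\mathcal T$. It is finite, concave and non-decreasing, hence continuous for $P,Q>0$. From $\bar C(P-\varepsilon,Q-\varepsilon)\le C(P,Q)\le\bar C(P,Q)$, we get $C=\bar C$ there.

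The bracket in the lemma is at least $2C(P,Q)$ for all prices. A supporting plane of $2\bar C$ at $(P,Q)$ has slopes $\lambda,\mu\ge0$, and these give equality. Raising both slopes by $\varepsilon$ raises the bracket by at most $\varepsilon(P+Q)$. ∎

## APPENDIX B

Throughout, $a=1$, $D=G+G^*$, $W=G^*G$, and

$$\Pi_s\triangleq A-sB=(1-\alpha s)I+D+\theta(s)W.$$

*Proof of Lemma 5:*

The bound on $s_k$ follows from $|x+Gx|^2\le(1/\alpha+1/\beta)\,x^*Bx$. Direct expansion gives

$$\theta(s)\Pi_s=J_s^*J_s-\omega(s)I,\qquad\theta(s)\tilde\Pi_s=J_sJ_s^*-\omega(s)I.$$

Hence $\det\Pi_s=\det\tilde\Pi_s$ and $J_s\Pi_s=\tilde\Pi_sJ_s$ when $\theta(s)\ne0$, and by continuity for all real $s$. The first identity gives $\tilde s_k=s_k$. The second shows that $J_s$ maps $\ker\Pi_s$ into $\ker\tilde\Pi_s$.

Differentiate the second identity in $s$, apply it to $x\in\ker\Pi_s$, and pair it with $J_sx'$ for $x'\in\ker\Pi_s$. As $J_s^*J_sx'=\omega(s)x'$, we obtain

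$$(J_sx')^*\tilde B(J_sx)=x'^*J_s^*J_sBx=\omega(s)\,x'^*Bx.$$

In particular, $\omega(s)\ge0$ at an eigenvalue. If $\omega(s)=0$, then $J_s$ vanishes on $\ker\Pi_s$. Otherwise, the vectors $J_sx_k/\sqrt{\omega(s)}$ with $s_k=s$ form a $\tilde B$-orthonormal basis of $\ker\tilde\Pi_s$, and so differ from the $\tilde x_k$ by a unitary change of basis. The claim follows in both cases. ∎

*Proof of Lemma 6:*

Let

$$X=\sum_{k\le m}\varphi'(s_k)x_kx_k^*,\qquad V=\sum_{k\le m}\varphi'(s_k)\theta(s_k)x_kx_k^*,\qquad Y=V-\nu I.$$

The first variation of $F_m$ is

$$\operatorname{tr}(X\,\delta D)+\operatorname{tr}(Y\,\delta W)=2\operatorname{Re}\operatorname{tr}\big[(X+YG^*)\,\delta G\big].$$

It vanishes for all commutators $\delta G=[Z,G]$, so $X+YG^*$ commutes with $G$. This equation and its adjoint read

$$GX-XG+GYG^*-YW=0,$$

$$XG^*-G^*X+GYG^*-WY=0.$$

Multiply the first by $G^*$ on the left, multiply the second by $G$ on the right, and subtract:

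$$[W,X]+WYD-DYW=0.$$

Substitute $D=A-W-I$ and $\beta W=B-\alpha I$, and use $BVA=AVB$. This gives

$$[B,X-V]+\alpha[A,V]-\nu[B,A]=0.$$

Now multiply by $x_k^*$ on the left and $x_n$ on the right. Since $n>m$, both $X$ and $V$ annihilate $Bx_n$ and $Ax_n$. We obtain

$$\varphi'(s_k)\big[1-\theta(s_k)+\alpha s_k\theta(s_k)\big]\Gamma_{kn}-\nu(s_n-s_k)\Omega_{kn}=0.$$

The bracket equals $\omega(s_k)$. ∎

*Proof of Lemma 7:*

Perturb $G$ by $tE_n+t'E_l$ with $l<n$, and write the form $\Pi_s$ in the fixed basis $x_1,\dots,x_n$. Without the perturbation, it is $\operatorname{diag}(s_k-s)$.

Since $E_jx_k=\delta_{jk}v$, the leading $(n-1)\times(n-1)$ block does not depend on $t$. For $k<n$ and real $s$, the $(k,n)$ entry is, to first order,

$$e_k(s)=t\,(J_sx_k)^*v+\bar t'\,\delta_{kl}\,v^*J_sx_n.$$

By the Schur complement formula, $\det\Pi_s$ is the product of the determinant of the leading block, the $(n,n)$ entry, and a factor

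$$1-\sum_{k<n}\frac{|e_k(s)|^2}{(s_k-s)(s_n-s)}+O\big((|t|+|t'|)^3\big).$$

Here $|e_k(s)|^2$ is extended to complex $s$ as a polynomial. Integrate $\varphi(s)\,d\log\det\Pi_s$ along a contour in $\operatorname{Re}s>1$ that encloses $s_1,\dots,s_m$. Integration by parts and the residue theorem show that the perturbed value of $\sum_{k\le m}\varphi(s_k)$ is

$$\chi(t')+\sum_{k\le m}\varphi'(s_k)\frac{|e_k(s_k)|^2}{s_k-s_n}+O\big((|t|+|t'|)^3\big),$$

where $\chi$ comes from the leading block and does not depend on $t$.

By Lemma 5, the coefficient of $|t|^2$ is the sum in (9). The cross terms of $|e_k|^2$ are multiples of $tt'$ and $\bar t\bar t'$, so the coefficient of $t\bar t'$ is zero. Finally, the term $-\nu\|\cdot\|^2$ contributes $-\nu\operatorname{tr}E_j^*E_n=-\nu\,\Omega_{nj}|v|^2$ to $\mathcal H(E_n,E_j)$ for every $j$. This proves (9) and (10). ∎
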